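\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Gevrey well-posedness for the linearized Triple-Deck \\ via a single energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of G\'erard-Varet, Iyer and Maekawa that the Triple-Deck system, linearized at a concave shear flow, is well-posed in the Gevrey class $\frac32$. Each Fourier mode is written as the sum of two exact solutions of the vorticity equation, a hydrostatic one and a boundary layer, which interact only at the wall. A combination of their energies obeys one Gronwall inequality, valid at all frequencies. No Laplace transform, resolvent estimate or iteration is needed, and the resulting estimate loses no weight in the normal variable.
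\end{abstract}

\section{Introduction}

The subject of this note is the Triple-Deck system, posed for $x\in\R$ and $y>0$:
\begin{gather*}
\pa_t u+u\pa_x u+v\pa_y u-\pa_y^2u=-\pa_x|\pa_x|A,\qquad \pa_xu+\pa_yv=0,\\
[u,v]|_{y=0}=0,\qquad \lim_{y\to\infty}(u-y)=A(t,x).
\end{gather*}
It models a boundary layer close to separation. Unlike in the Prandtl equation, the pressure $|\pa_x|A$ is not given in advance, but is determined by the unknown displacement $A$. Iyer and Vicol \cite{IV} solved the system locally in time for data analytic in $x$. Dietert and G\'erard-Varet \cite{DG} then found shear flows at which the linearization is ill-posed below analytic regularity.

The linearization at a shear flow $V_s(y)=y+U_s(y)$ is
\begin{subequations}\label{ltd}
\begin{align}
&\pa_tu+V_s\pa_xu+vV_s'-\pa_y^2u=-\pa_x|\pa_x|A,\qquad \pa_xu+\pa_yv=0,\label{ltd:a}\\
&[u,v]|_{y=0}=0,\qquad \lim_{y\to\infty}u=A,\qquad\lim_{x\to\pm\infty}u=0,\qquad u|_{t=0}=u_{init}.
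\end{align}
\end{subequations}
G\'erard-Varet, Iyer and Maekawa \cite{GIM} proved that concavity removes this instability. Their hypotheses, which we keep, are that $U_s\in C^3([0,\infty))$ is bounded and
\begin{equation}\label{hyp}
U_s''<0,\qquad \sup_y\,(1+y)^6|U_s''|<\infty,\qquad \sup_y\Big|\frac{U_s'''}{U_s''}\Big|<\infty,\qquad U_s(0)=0.
\end{equation}
In particular $U_s'=O((1+y)^{-5})$, $V_s'$ is bounded, and $U_s(\infty)$ exists.

A \emph{solution} of \eqref{ltd} on $[0,T)$ will be a function $u=\int_0^y\omega$, with $(1+y)^2\omega\in L^2_{loc}([0,T);L^2(\R\times\R_+))$, that satisfies \eqref{ltd:a} and the initial condition in the sense of distributions, where $v=-\int_0^y\pa_xu$ and $A=\int_0^\infty\omega$. We prove the main theorem of \cite{GIM} in the following form.

\begin{theorem}\label{thm}
Let $U_s$ satisfy \eqref{hyp}, let $c_0>0$, and let $u_{init}$ satisfy $u_{init}|_{y=0}=0$ and
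\[
\|e^{c_0|\pa_x|^{2/3}}(1+y)^3\pa_yu_{init}\|_{L^2(\R\times\R_+)}<\infty .
\]
There are constants $\beta=\beta(U_s)>0$ and $C=C(U_s,c_0)$ such that \eqref{ltd} has a unique solution on $[0,c_0/\beta)$, and for all $t<c_0/\beta$,
\begin{equation}\label{main}
\|e^{(c_0-\beta t)|\pa_x|^{2/3}}(1+y)^3\pa_yu(t)\|_{L^2(\R\times\R_+)}
\le C\,\|e^{c_0|\pa_x|^{2/3}}(1+|\pa_x|)^{11/6}(1+y)^3\pa_yu_{init}\|_{L^2(\R\times\R_+)} .
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 1]{GIM}, the weight on the left is $(1+y)^2$ and the exponent of $1+|\pa_x|$ is not specified. The arXiv statement prints the domain as $\R\times(0,1)$, but the estimate proved in Section 6 there is on $\R\times\R_+$, as above. The companion result of \cite{GIM} on the hydrostatic Navier-Stokes equations is not considered here.
\end{remark}

The proof in \cite{GIM} takes the Laplace transform in time. The resolvent is built from two nested series, following the scheme of G\'erard-Varet, Maekawa and Masmoudi \cite{GMM}, and $A$ is estimated separately in two regions of the spectral plane. The return to the time variable goes through a truncation of $V_s$, sectorial estimates and a compactness argument. The scheme of \cite{GMM} is also the basis of the Gevrey-$\frac32$ result of Wang and Wang \cite{WW} on the hydrostatic limit. The proof below has none of these steps. Its only external input is the theorem of J.-L.~Lions on linear parabolic equations.

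Several of its ideas come from earlier work. Testing the vorticity equation against $\omega/U_s''$ is the classical way to use concavity in hydrostatic flows \cite{Br,Gr,MW}. Letting a boundary layer carry the Neumann datum of the vorticity is due to G\'erard-Varet, Masmoudi and Vicol \cite{GMV}, whose corrector solves the heat equation and who reach the Gevrey class $\frac98$ for the nonlinear hydrostatic Navier-Stokes system. In \cite{GMM,GIM}, the corrector is measured by the slip velocity that it cancels, and we do the same. From \cite{GIM} we also take the $(\omega,A)$ formulation, the regularized weight \eqref{W}, and a cancellation between $A$ and the hydrostatic vorticity, which is used there in one of the two spectral regions. Weighted estimates on a stream function normalized at $y=\infty$ appear in the work of Paicu and Zhang \cite{PZ} on the Prandtl equation.

What we add is to let the corrector solve the \emph{full} vorticity equation, with its stream function normalized at infinity. It then leaves no error inside the fluid, so there is nothing to iterate. Moreover, the dissipation in the energy inequality for this stream function controls exactly the boundary term produced by the hydrostatic energy.

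\section{Outline of the proof}\label{sec:outline}

Until Section \ref{sec:thm} we fix a frequency $k\in\R$, and work with the corresponding Fourier mode in $x$ on an arbitrary time interval $[0,T]$. Primes denote $y$-derivatives, and $f(0)$ is the value of $f$ at $y=0$. Unless stated otherwise, $C$ depends only on $U_s$. We set
\[
\kappa:=(1+|k|)^{1/3},\qquad \cL f:=\pa_tf+ikV_sf-f'',\qquad If(y):=\int_y^\infty f ,
\]
so that $\kappa\ge1$ and $|k|\le\kappa^3$.

\subsection{The $(\omega,A)$ system}

Let $\psi=\int_0^yu$, so that $v=-ik\psi$ and $\omega=\psi''$. Equation \eqref{ltd:a} becomes
\begin{equation}\label{vel}
\pa_tu+ik(V_su-V_s'\psi)-u''=-ik|k|A .
\end{equation}
Differentiating it, and evaluating it at $y=0$, leads to
\begin{equation}\label{vort}
\cL\omega=ikV_s''\psi,\qquad\omega'(0)=ik|k|A,\qquad\omega|_{t=0}=\omega_{init},
\qquad\text{where}\quad\psi=\int_0^y\!\!\int_0^{y'}\omega,\quad A=\int_0^\infty\omega .
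\end{equation}
We take \eqref{vort} as our starting point. In Section \ref{sec:constr} we solve it, and check that its solution satisfies \eqref{vel} as well as the Benjamin-Ono type equation
\begin{equation}\label{BO}
\frac{dA}{dt}+ik\big(U_s(\infty)+|k|\big)A=ikB,\qquad B:=\lim_{y\to\infty}(\psi-y\psi')=-\int_0^\infty y\,\omega .
\end{equation}
Theorem \ref{thm} will follow from a bound on the growth of each mode.

\begin{pro}\label{pro}
There are $\beta,C>0$, depending only on $U_s$, such that for all $k\in\R$ and all $\omega_{init}$ with $(1+y)^3\omega_{init}\in L^2(\R_+)$, the solution of \eqref{vort} satisfies
\[
\|(1+y)^3\omega(t)\|_{L^2}\le C\kappa^{11/2}e^{\beta\kappa^2t}\,\|(1+y)^3\omega_{init}\|_{L^2},\qquad t\ge0 .
\]
\end{pro}

\subsection{Hydrostatic and boundary layer splitting}

Given the solution of \eqref{vort}, and hence $A$, let $\omega_{BL}$ be the exponentially decaying solution of
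\begin{equation}\label{BL}
\cL\omega_{BL}=ikV_s''\psi_{BL},\qquad\omega_{BL}'(0)=ik|k|A,\qquad\omega_{BL}|_{t=0}=0,
\qquad\text{where}\quad\psi_{BL}:=I^2\omega_{BL}.
\end{equation}
It is also constructed in Section \ref{sec:constr}. The only differences with \eqref{vort} are that the initial datum is zero, that $A$ is given, and that the stream function is integrated from infinity. The hydrostatic part $\psi_H:=\psi-\psi_{BL}$, $\omega_H:=\psi_H''=\omega-\omega_{BL}$ therefore solves
\begin{equation}\label{H}
\cL\omega_H=ikV_s''\psi_H,\qquad\omega_H'(0)=0,\qquad\omega_H|_{t=0}=\omega_{init}.
\end{equation}
From $\psi(0)=\psi'(0)=0$ and the decay of $\psi_{BL}$, we obtain
\begin{equation}\label{match}
\psi_H(0)=-\psi_{BL}(0),\qquad\psi_H'(0)=-\psi_{BL}'(0),\qquad
\lim_{y\to\infty}\psi_H'=A,\qquad\lim_{y\to\infty}(\psi_H-y\psi_H')=B .
\end{equation}

\subsection{Gevrey stability estimate}

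We measure the two parts by
\begin{equation}\label{W}
\|f\|_{BL}:=\|e^{\kappa y}f\|_{L^2},\qquad
E:=\int_0^\infty\frac{|\omega_H|^2}{W}+|A|^2,\qquad W:=-U_s''+\kappa^{-2}(1+y)^{-6}.
\end{equation}
By \eqref{hyp},
\begin{equation}\label{Wb}
\kappa^{-2}(1+y)^{-6}\le W\le C(1+y)^{-6},\qquad|W'|\le CW .
\end{equation}
The next two lemmas are proved in Sections \ref{sec:BL} and \ref{sec:H}.

\begin{lem}\label{lem:BL}
The boundary layer part satisfies
\begin{align}
\frac{d}{dt}\|\psi_{BL}\|_{BL}^2+\kappa|\psi_{BL}(0)|^2&\le C\kappa^2\|\psi_{BL}\|_{BL}^2+\kappa^{-1}|\psi_{BL}'(0)|^2,\label{e1}\\
\frac{d}{dt}\|\omega_{BL}\|_{BL}^2&\le C\kappa^2\|\omega_{BL}\|_{BL}^2+\kappa^{11}|A|^2.\label{e2}
\end{align}
\end{lem}

\begin{lem}\label{lem:H}
The hydrostatic energy satisfies
\begin{equation}\label{e3}
\frac{dE}{dt}\le C\kappa^2E+\kappa^4|\psi_{BL}(0)|^2,\qquad|\psi_{BL}'(0)|^2\le CE .
\end{equation}
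\end{lem}

\begin{proof}[Proof of Proposition \ref{pro}]
Let
\[
\cE:=E+\kappa^3\|\psi_{BL}\|_{BL}^2+\kappa^{-9}\|\omega_{BL}\|_{BL}^2 .
\]
Add $\kappa^3$ times \eqref{e1} and $\kappa^{-9}$ times \eqref{e2} to the first inequality in \eqref{e3}. The terms $\kappa^4|\psi_{BL}(0)|^2$ cancel. The sources $\kappa^2|\psi_{BL}'(0)|^2$ and $\kappa^2|A|^2$ are at most $C\kappa^2E$. Hence, for some $\beta=\beta(U_s)>0$,
\[
\frac{d\cE}{dt}\le2\beta\kappa^2\cE .
\]
At $t=0$ the boundary layer vanishes, so $\cE\le C\kappa^2\|(1+y)^3\omega_{init}\|_{L^2}^2$ by \eqref{Wb}. At any time, \eqref{Wb} and $(1+y)^3\le Ce^{\kappa y}$ give
\[
\|(1+y)^3\omega\|_{L^2}^2\le C\big(E+\|\omega_{BL}\|_{BL}^2\big)\le C\kappa^9\cE .
\]
Gronwall's lemma concludes the proof.
\end{proof}

\begin{remark}
The exponent $\frac23$ results from a balance. Confining the corrector to a layer of width $\kappa^{-1}$ costs a growth rate $\kappa^2$. Its displacement $\psi_{BL}(0)$ is then about $\kappa^{-1}$ times the slip velocity, and costs a growth rate $|k|/\kappa$. The two rates agree when $\kappa\approx|k|^{1/3}$.
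\end{remark}

\section{Construction of $\omega$ and $\omega_{BL}$}\label{sec:constr}

This section contains only standard parabolic theory, at fixed $k$. A \emph{weight} is a positive function $\rho\in C^1([0,\infty))$ with $|\rho'|\le M\rho$ for some constant $M$. We write $\|\cdot\|_\rho$ and $(\cdot,\cdot)_\rho$ for the norm and scalar product of $L^2_\rho:=L^2(\R_+,\rho\,dy)$, and set
\[
H^1_\rho:=\{f:\ f,f'\in L^2_\rho\},\qquad X_\rho:=C([0,T];L^2_\rho)\cap L^2(0,T;H^1_\rho).
\]
For $F\in L^2(0,T;L^2_\rho)$ and $g\in L^2(0,T)$, we say that $f\in X_\rho$ solves $\cL f=F$, $f'(0)=g$ if
\begin{equation}\label{weak}
\frac{d}{dt}\int_0^\infty f\varphi+\int_0^\infty(ikV_sf\varphi+f'\varphi')+g\,\varphi(0)=\int_0^\infty F\varphi
\end{equation}
for all $\varphi\in H^1(\R_+)$ with bounded support.

\begin{lem}\label{lem:par}
\emph{(i)} If $f\in X_\rho$ solves $\cL f=F$, $f'(0)=g$, then $\|f\|_\rho^2$ is absolutely continuous in time and
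\begin{equation}\label{energy}
\frac{d}{dt}\|f\|_\rho^2+\|f'\|_\rho^2\le M^2\|f\|_\rho^2+2\Re(F,f)_\rho+2\rho(0)|g||f(0)| .
\end{equation}
\emph{(ii)} Let $K$ be a bounded operator and $\ell$ a bounded linear form on $L^2_\rho$. For all $g\in L^2(0,T)$ and $f_0\in L^2_\rho$, there is a unique $f\in X_\rho$ with $\cL f=Kf$, $f'(0)=\ell(f)+g$ and $f|_{t=0}=f_0$.
\end{lem}

\begin{proof}
We recall the theorem of Lions \cite[Ch.~XVIII]{DL}. Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a Gelfand triple of separable Hilbert spaces. Every $h\in L^2(0,T;\mathcal V)$ with $\pa_th\in L^2(0,T;\mathcal V^*)$ belongs to $C([0,T];\mathcal H)$ and satisfies $\frac{d}{dt}\|h\|_{\mathcal H}^2=2\Re\langle\pa_th,h\rangle$. Let $a(t;\cdot,\cdot)$ be sesquilinear forms on $\mathcal V$, measurable in $t$ and uniformly bounded, with $\Re a(t;h,h)\ge c_1\|h\|_{\mathcal V}^2-c_2\|h\|_{\mathcal H}^2$ and $c_1>0$. Then $\pa_th+a(t;h,\cdot)=\Phi$ has exactly one solution in this class, for any $\Phi\in L^2(0,T;\mathcal V^*)$ and any initial value in $\mathcal H$.

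We take $\mathcal V=H^1_\rho$ and $\mathcal H=L^2_\rho$, and remove the unbounded coefficient $V_s$ by setting $h=e^{iktV_s}f$. Since $V_s'$ is bounded, this change of unknown preserves $X_\rho$. With $D:=\pa_y-iktV_s'$, and by density of the functions with bounded support, \eqref{weak} is equivalent to
\[
\frac{d}{dt}(h,\phi)_\rho+\int_0^\infty Dh\,\overline{D(\rho\phi)}+\rho(0)\,g\,\overline{\phi(0)}=(e^{iktV_s}F,\phi)_\rho\qquad\text{for all }\phi\in H^1_\rho .
\]
Thus $\pa_th\in L^2(0,T;\mathcal V^*)$, and
\[
\frac12\frac{d}{dt}\|f\|_\rho^2+\|f'\|_\rho^2=-\Re\int_0^\infty\rho'f'\bar f+\Re(F,f)_\rho-\rho(0)\Re\big(g\overline{f(0)}\big).
\]
Young's inequality gives (i). In (ii), the relevant form is
\[
a(t;h,\phi)=\int_0^\infty Dh\,\overline{D(\rho\phi)}+\rho(0)\,\ell(e^{-iktV_s}h)\,\overline{\phi(0)}-\big(e^{iktV_s}K(e^{-iktV_s}h),\phi\big)_\rho .
\]
On $[0,T]$, it differs from $(h',\phi')_\rho$ by at most a constant times $\|h\|_{\mathcal V}\|\phi\|_{\mathcal H}+\|h\|_{\mathcal H}\|\phi\|_{\mathcal V}$, so the theorem of Lions applies.
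\end{proof}

\paragraph{The vorticity.}
Let $\rho=(1+y)^6$ or $\rho=(1+y)^2$. Then $\|\omega\|_{L^1}\le\|\omega\|_\rho$ and $|\psi|\le y\|\omega\|_{L^1}$, so the maps $\omega\mapsto ikV_s''\psi$ and $\omega\mapsto ik|k|A$ are bounded on $L^2_\rho$. By Lemma \ref{lem:par}(ii), problem \eqref{vort} has a unique solution in $X_\rho$. We use the first weight, except in the proof of uniqueness in Section \ref{sec:thm}.

Note that $V_s\omega-V_s''\psi=(V_su-V_s'\psi)'$. Taking $\varphi=I\phi$ in \eqref{weak}, with $\phi\in C_c^\infty(0,\infty)$, we obtain \eqref{vel}. Taking cutoffs $\varphi$ that tend to $1$, we obtain
\[
\frac{dA}{dt}+ik\lim_{y\to\infty}(V_su-V_s'\psi)+ik|k|A=0 .
\]
As $V_su-V_s'\psi=(y\psi'-\psi)+U_su-U_s'\psi$ tends to $-B+U_s(\infty)A$, this is \eqref{BO}.

\paragraph{The boundary layer.}
Young's convolution inequality and the Cauchy-Schwarz inequality give
\begin{equation}\label{I}
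\|If\|_{BL}\le\kappa^{-1}\|f\|_{BL},\qquad|If(y)|^2\le(2\kappa)^{-1}e^{-2\kappa y}\|f\|_{BL}^2 .
\end{equation}
Hence Lemma \ref{lem:par}(ii) applies with $\rho=e^{2\kappa y}$, $Kf=ikV_s''I^2f$, $\ell=0$ and $g=ik|k|A$. It provides the solution $\omega_{BL}\in X_{e^{2\kappa y}}$ of \eqref{BL}, and $\psi_{BL}$, $\psi_{BL}'$ decay exponentially by \eqref{I}. In particular $\omega_H\in X_{(1+y)^6}=X_{1/W}$, and \eqref{H} and \eqref{match} hold.

\section{Boundary layer estimates}\label{sec:BL}

\begin{proof}[Proof of Lemma \ref{lem:BL}]
Let $\rho=e^{2\kappa y}$, and let $f\in X_\rho$ solve $\cL f=F$, $f'(0)=g$. Since $f=-If'$, \eqref{I} gives $2\kappa|f(0)|^2\le\|f'\|_{BL}^2$. We insert this in \eqref{energy}, with $M=2\kappa$, and use $2|g||f(0)|\le\kappa|f(0)|^2+\kappa^{-1}|g|^2$. The result is
\begin{equation}\label{layer}
\frac{d}{dt}\|f\|_{BL}^2+\kappa|f(0)|^2\le4\kappa^2\|f\|_{BL}^2+2\|F\|_{BL}\|f\|_{BL}+\kappa^{-1}|g|^2 .
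\end{equation}

For $f=\omega_{BL}$ we have $\|F\|_{BL}\le C|k|\kappa^{-2}\|\omega_{BL}\|_{BL}$ by \eqref{I}, and $|g|\le\kappa^6|A|$. This gives \eqref{e2}.

To treat $f=\psi_{BL}$, we commute $\cL$ with $\pa_y^2$ and use \eqref{BL}:
\[
(\cL\psi_{BL})''=\cL\omega_{BL}+ik\big(2V_s'\psi_{BL}'+V_s''\psi_{BL}\big)=2ik\,(V_s'\psi_{BL})' .
\]
Integrating twice from infinity yields
\begin{equation}\label{stream}
\cL\psi_{BL}=-2ik\,I(V_s'\psi_{BL}).
\end{equation}
Indeed, the difference of the two sides, tested against a smooth function of $t$ with compact support, is affine in $y$ and square integrable, hence zero. As $\psi_{BL}$ and $\psi_{BL}'$ lie in $X_\rho$, the function $\psi_{BL}$ solves \eqref{stream} in the sense of \eqref{weak}, with $g=\psi_{BL}'(0)$. By \eqref{I}, the right-hand side $F$ of \eqref{stream} satisfies
\[
\|F\|_{BL}\le C|k|\kappa^{-1}\|\psi_{BL}\|_{BL}\le C\kappa^2\|\psi_{BL}\|_{BL},
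\]
and \eqref{e1} follows from \eqref{layer}.
\end{proof}

\section{Hydrostatic estimate}\label{sec:H}

\begin{proof}[Proof of Lemma \ref{lem:H}]
By \eqref{match} we have $\psi_H'=A-I\omega_H$, and by \eqref{Wb} we have $\|\omega_H\|_{L^1}\le C\sqrt E$. Therefore $\|\psi_H'\|_{L^\infty}\le C\sqrt E$, and \eqref{match} gives
\begin{equation}\label{slip}
|\psi_{BL}'(0)|\le C\sqrt E,\qquad|\psi_H(y)|\le|\psi_{BL}(0)|+Cy\sqrt E .
\end{equation}
This proves the second inequality in \eqref{e3}.

Write $V_s''=-W+r$, with $r:=\kappa^{-2}(1+y)^{-6}$. Applying \eqref{energy} to \eqref{H}, with $\rho=1/W$ and $g=0$, we get
\begin{equation}\label{h1}
\frac{d}{dt}\int_0^\infty\frac{|\omega_H|^2}{W}\le C\kappa^2E-2\Re\Big(ik\int_0^\infty\psi_H\overline{\omega_H}\Big)+2|k|\int_0^\infty\frac{r}{W}|\psi_H||\omega_H| .
\end{equation}
The middle term is a pure boundary term. Indeed,
\[
\Re\big(ik\,\psi_H\overline{\omega_H}\big)=\pa_y\Re\big(ik\,(\psi_H-y\psi_H')\overline{\psi_H'}\big),
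\]
because $|\psi_H'|^2$ is real. So by \eqref{match},
\[
\Re\Big(ik\int_0^\infty\psi_H\overline{\omega_H}\Big)=\Re\big(ikB\overline A\big)-\Re\big(ik\,\psi_{BL}(0)\overline{\psi_{BL}'(0)}\big).
\]
On the other hand, \eqref{BO} gives $\frac{d}{dt}|A|^2=2\Re(ikB\overline A)$. When we add this to \eqref{h1}, the terms containing $B$ cancel:
\[
\frac{dE}{dt}\le C\kappa^2E+2|k||\psi_{BL}(0)||\psi_{BL}'(0)|+2|k|\int_0^\infty\frac{r}{W}|\psi_H||\omega_H| .
\]
Since $r\le W$, we have $r/W\le\kappa^{-1}(1+y)^{-3}W^{-1/2}$. By the Cauchy-Schwarz inequality and \eqref{slip}, the last integral is at most
\[
\kappa^{-1}\|(1+y)^{-3}\psi_H\|_{L^2}\sqrt E\le C\kappa^{-1}\big(|\psi_{BL}(0)|+\sqrt E\big)\sqrt E .
\]
Using $|k|\le\kappa^3$, \eqref{slip} once more, and Young's inequality, we conclude that
\[
\frac{dE}{dt}\le C\kappa^2E+C\kappa^3|\psi_{BL}(0)|\sqrt E\le C\kappa^2E+\kappa^4|\psi_{BL}(0)|^2 .\qedhere
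\]
\end{proof}

\begin{remark}
The first and third conditions in \eqref{hyp} were used only through \eqref{Wb}, and \eqref{h1} still holds if merely $|W'|\le C\kappa W$. They can therefore be relaxed to $U_s''\le0$ and $|U_s'''|^2\le C(1+y)^{-6}|U_s''|$, since then $|U_s'''|\le C\kappa\,(r|U_s''|)^{1/2}\le C\kappa W$. This allows $U_s''$ to have Gaussian decay or compact support.
\end{remark}

\section{Proof of Theorem \ref{thm}}\label{sec:thm}

\paragraph{Existence and estimate.}
For almost every $k$, let $\hat\omega(\cdot,k)$ be the solution of \eqref{vort} with datum $\hat\omega_{init}(k):=\pa_y\hat u_{init}(k)$. It depends measurably on $k$, because the solution operator is weakly continuous in $k$. Indeed, by \eqref{energy} the solutions with a fixed datum remain bounded in $X_{(1+y)^6}$ when $k$ is bounded, and any weak limit point solves the limit problem, whose solution is unique.

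Since $\kappa^2\le1+|k|^{2/3}$, Proposition \ref{pro} gives, for $t<c_0/\beta$,
\begin{equation}\label{mode}
\|(1+y)^3\hat\omega(t,k)\|_{L^2_y}\le Ce^{c_0}(1+|k|)^{11/6}e^{\beta t|k|^{2/3}}\|(1+y)^3\hat\omega_{init}(k)\|_{L^2_y}.
\end{equation}
For $T<c_0/\beta$, the right-hand side at $t=T$ belongs to $L^1\cap L^2(\R_k)$, by the assumption on $u_{init}$. The inverse Fourier transform $\omega$ thus satisfies $(1+y)^3\omega\in C([0,T];L^2(\R\times\R_+))$. By \eqref{vel}, the function $u=\int_0^y\omega$ is a solution of \eqref{ltd}, and it tends to zero as $x\to\pm\infty$ by the Riemann-Lebesgue lemma. Multiplying \eqref{mode} by $e^{(c_0-\beta t)|k|^{2/3}}$ and using Plancherel's theorem gives \eqref{main}.

\paragraph{Uniqueness.}
Let $u$ be a solution with zero initial datum, and let $T$ be smaller than its time of existence. The function $\int_0^tu$ is again such a solution, and it suffices to show that it vanishes. We may therefore assume that $(1+y)^2\omega\in H^1(0,T;L^2(\R\times\R_+))$ and $\omega|_{t=0}=0$. For almost every $k$, the corresponding mode has the same regularity in $(t,y)$ and satisfies \eqref{vel}, that is,
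\[
\omega'=\pa_tu+ik(V_su-V_s'\psi)+ik|k|A .
\]
It follows that $\omega'(0)=ik|k|A$, and that $\omega''=\pa_t\omega+ikV_s\omega-ikV_s''\psi$ belongs to $L^2(0,T;L^2_\rho)$ for $\rho=(1+y)^2$. By interpolation between $\omega$ and $\omega''$ on unit intervals, so does $\omega'$. Hence $\omega\in X_\rho$ solves \eqref{vort} with zero datum, and it vanishes by Lemma \ref{lem:par}(ii). \qed

\end{document}
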